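\documentclass[paper=a4,DIV=13]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}
\setlist[enumerate]{label=\alph*)}

\title{Multilevel solution of second-order PDEs in non-variational form without the Cordes condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each step of policy iteration for a Hamilton--Jacobi--Bellman equation requires the solution of a linear problem in non-divergence form whose coefficients have no continuity. The available robust preconditioners for such problems rely on the Cordes condition, which is a severe restriction in three or more dimensions.

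We show that monotone difference schemes for all uniformly elliptic equations of this kind can be solved at the cost known for the Poisson equation. A deterministic algorithm computes a weight in $O(N\log N)$ operations, where $N$ is the number of grid points. With this weight, a multilevel preconditioner of cost $O(N)$ yields a bounded condition number. Relative accuracy $\varepsilon$ in the maximum norm is reached in $O(N\log(N/\varepsilon))$ operations in total. The constants depend only on the dimension, the stencil, the coefficient bounds and the domain.
\end{abstract}

\section{Introduction}

A uniformly elliptic operator in divergence form has an energy comparable to the Dirichlet integral. Multilevel preconditioners for the Laplacian therefore apply to it, however rough its coefficients are \cite{BPX,DK}. No such comparison is available for operators in non-divergence form,
\begin{equation}\label{eq:op}
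\mathcal L u:=-A:\nabla^2u-b\cdot\nabla u+c\,u .
\end{equation}
Our goal is to solve discretizations of the Dirichlet problem for \eqref{eq:op} with multilevel efficiency when $A$ is only bounded and uniformly elliptic. This is the situation met in stochastic control. The matrix $A$ produced by policy iteration jumps wherever the control switches, and usually nothing is known about it except its ellipticity bounds.

We first review the existing approaches. The finite element methods of Smears and S\"uli \cite{SS}, and the Hessian recovery method of Blechschmidt, Herzog and Winkler \cite{BHW}, admit discontinuous coefficients under the Cordes condition. This condition makes a multiple of $A:\nabla^2$ a perturbation of the Laplacian. A domain decomposition preconditioner in this setting is analyzed in \cite{Smears}, and \cite{BHW} proposes a preconditioner whose mesh independence is observed in experiments. The recent multiscale method \cite{HMS} also assumes a Cordes-type condition.

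Monotone difference schemes exist for every uniformly elliptic $A$ \cite{MW,KT92}. Multigrid methods have been applied to them since \cite{Hoppe}, but we know of no convergence bound that depends only on the ellipticity. The classical theory for nonsymmetric problems treats lower-order perturbations of a symmetric operator \cite{BKP}, whereas here the principal part is nonsymmetric.

The matrices of monotone schemes are row diagonally dominant, so directed Laplacian solvers apply. These reduce the problem to Eulerian systems \cite{C16}, which randomized graph sparsification solves in nearly linear time \cite{C18}. The bound in \cite{JSSTZ} for one sparse Eulerian system is $O(N\log^6N)$, up to powers of $\log\log N$. The deterministic algorithm of \cite{KMP} needs $N^{1+o(1)}$ operations.

In this article we prove two results for monotone schemes on Lipschitz domains, in any dimension and for any ellipticity ratio. First, a BPX-type preconditioner built with a supersolution $w$ of the adjoint equation gives a condition number bounded independently of the mesh size and of the oscillations of the coefficients (Theorem~\ref{thm:iter}). Second, such a weight can be computed in $O(N\log N)$ operations (Theorem~\ref{thm:weight}), although its equation is as hard as the original one. Together they give a deterministic solver of total cost
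\[
O\bigl(N\log(N/\varepsilon)\bigr)
\]
for relative accuracy $\varepsilon$ in the maximum norm (Theorem~\ref{thm:main}).

Several ingredients have a history. Multiplication by an adjoint solution is classical in homogenization \cite{AL}, and it is used for finite elements in \cite{LLM,CSS}. The doubling property of adjoint solutions goes back to \cite{Bauman,FS}. Weighted $L^2$ theory is developed in \cite{EHH}, where the Kato problem is solved under an additional $A_2$ hypothesis; we need no such hypothesis. The idea of finding a scaling by lowering a diagonal shift is taken from \cite{C16}. We also use touching paraboloids as in \cite{Savin}, hole filling \cite{Widman}, and the two-grid method for equations of the second kind \cite[Ch.~16]{Hackbusch}.

\section{The continuous problem}

Let $\Omega\subset(0,1)^d$ be a Lipschitz domain, not necessarily convex. We consider
\begin{equation}\label{eq:bvp}
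\mathcal Lu=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with bounded coefficients, $c\ge0$, and $A$ symmetric and uniformly positive definite. We do not assume the Cordes condition
\[
\norm{A}_F^2/(\operatorname{tr}A)^2\le 1/(d-1+\varepsilon_0),\qquad\varepsilon_0>0,
\]
which already excludes $A=\operatorname{diag}(1,1,4)$. For $d=3$, uniform ellipticity alone does not even give an interior $W^{1,1}$ estimate \cite{LST}. An analysis in unweighted energy norms is therefore not to be expected.

Two tools remain. One is the Harnack inequality of Krylov and Safonov. The other is the following observation. If $w>0$ satisfies $\sum_{i,j}\partial_{ij}(wA_{ij})\le0$, and $u$ is smooth with compact support, then
\[
-\int w\,u\,A:\nabla^2u\,dx\ \ge\ \int w\,A\nabla u\cdot\nabla u\,dx .
\]
This is coercivity in a weighted norm, but it comes without a matching upper bound. We shall obtain two-sided bounds by measuring trial functions with $1+s$ derivatives and test functions with $1-s$ derivatives, for a small $s>0$. All arguments are carried out on the grid, and none uses the solvability of \eqref{eq:bvp}.

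\section{Discretization}

\subsection{A monotone difference scheme}

Let $h=2^{-J}$, $J\ge1$, and $N=h^{-d}$. We rescale the grid to unit spacing and put $\Omega_h=h^{-1}\Omega\cap\Z^d$. Write $D_eu(x)=u(x+e)-u(x)$, and from now on $\nabla u=(D_{e_i}u)_{i=1}^d$. Let $E\subset\Z^d\setminus\{0\}$ be a finite stencil containing the coordinate vectors $e_1,\dots,e_d$. We define
\begin{equation}\label{eq:scheme}
Lu=\sum_{e\in E}a_e\,(D_eu+D_{-e}u),\qquad
\cA u=-Lu-h\sum_{e\in E\cup-E}b_e\,D_eu+h^2c\,u .
\end{equation}
The discrete problem is $\cA u=h^2f$ in $\Omega_h$, with $u=0$ elsewhere. The coefficients are arbitrary grid functions subject to
\begin{equation}\label{eq:coeff}
0\le a_e,\,b_e,\,c\le\Lambda,\qquad a_{e_i}\ge\lambda>0\quad(i=1,\dots,d).
\end{equation}
Every problem \eqref{eq:bvp} has a consistent scheme of this form, with $E$ depending only on the ellipticity bounds \cite{MW,KT92}.

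Balls are the lattice sets $B_r(x)=\{y:|y-x|_\infty\le r\}$ with $r\ge0$. Of the domain we use only that, for some $\theta\in(0,1]$,
\begin{equation}\label{eq:ext}
B_r(x)\setminus\Omega_h\ \text{ contains a ball of radius }\theta r\quad\text{for all }x\notin\Omega_h,\ r>0 .
\end{equation}
We call such a ball \emph{exterior}. For Lipschitz domains \eqref{eq:ext} holds uniformly in $h$. The constants hidden in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d,E,\lambda,\Lambda,\theta$. A hypothesis such as $r\lesssim2^k$ allows any fixed multiple, on which the constants may then depend.

Put $n_E=\max_{e\in E}|e|_\infty$ and $r_*=100\,n_E/\theta$. Comparison with $e^{\gamma(1+n_E)}-e^{\gamma hx_1}$ for large $\gamma$ shows that the discrete problem is uniquely solvable and that
\begin{equation}\label{eq:maxprin}
\norm{u}_\infty\lesssim h^{-2}\norm{\cA u}_{\infty}.
\end{equation}

We embed $\Omega_h$ in the torus $X=(\Z/M2^J\Z)^d$ and extend the $a_e$ in any way compatible with \eqref{eq:coeff}. Here $M=M(d,E,\theta)$ is a power of two so large that all balls used below can be identified with balls in $\Z^d$. Throughout, $U$ is either $X$ or $\Omega_h$, and functions on a subset of $X$ are extended by zero. A function $v$ is called \emph{harmonic} in a ball $B$ if either $Lv=0$ in $B$, or $Lv=0$ in $B\cap U$ and $v=0$ off $U$.

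\begin{lemma}\label{lem:KT}
Let $r\ge r_*$ and $0\le\mu\lesssim r^{-2}$.
\begin{enumerate}
\item If $v\ge0$ in $B_{3r}$ and $|(L-\mu)v|\le t$ in $B_{2r}$, then $\max_{B_r}v\lesssim\min_{B_r}v+r^2t$.
\item If $v\ge0$ in $B_{3r}$, $(L-\mu)v\le0$ in $B_{2r}$, and $v\ge1$ on a ball of radius $\theta'r$ contained in $B_r$, then $v\ge c(\theta')>0$ in $B_r$.
\item There is $\alpha>0$ such that $\osc_{B_\rho}v\lesssim(\rho/\rho')^\alpha\max_{B_{\rho'}}|v|$ whenever $0<\rho\le\rho'$ and $v$ is harmonic in the concentric ball $B_{\rho'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts a) and b) are the Harnack inequality and a special case of the weak Harnack inequality of Kuo and Trudinger \cite{KT90}; see also \cite{Lawler}. Part c) follows by the usual iteration over dyadic radii. In the interior one uses a). Near the boundary one applies b) to $\max v^\pm-v^\pm$, since $v^\pm$ are subsolutions across the boundary and vanish on an exterior ball. For $\rho<1$ the oscillation is zero.
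\end{proof}

\subsection{The weight and the preconditioner}

\begin{definition}[Weight]
Let $0\le k\le J$ and $\kappa=4^{-k}$. A function $w$ on $X$ is a \emph{weight of level $k$} if
\[
\nu:=(\kappa-L^\top)w\quad\text{satisfies}\quad\tfrac12\le\nu\le\tfrac32\quad\text{on }X .
\]
\end{definition}

Since $(\kappa-L)^{-1}$ is a nonnegative matrix, weights are positive. We fix a weight and write
\[
\ip uv=\sum_X uvw,\qquad\norm u^2=\ip uu,\qquad w(B)=\sum_Bw,\qquad\norm u_B^2=\frac1{w(B)}\sum_Bu^2w .
\]
Operator norms and adjoints $^*$ refer to $\ip\cdot\cdot$. By definition,
\begin{equation}\label{eq:test}
\sum_X w\,(\kappa-L)\varphi=\sum_X\nu\varphi\qquad\text{for all }\varphi .
\end{equation}
We have $L(uv)=uLv+vLu+2\Gamma(u,v)$, where
\[
\Gamma(u,v)=\tfrac12\sum_{e\in E}a_e(D_euD_ev+D_{-e}uD_{-e}v).
\]
For functions on $U$ let $Tu=1_U(\kappa-L)u$. Taking $\varphi=uv$ in \eqref{eq:test} gives
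\begin{equation}\label{eq:sym}
\ip{Tu}v+\ip u{Tv}=2\sum w\,\Gamma(u,v)+\kappa\ip uv+\sum\nu uv .
\end{equation}
Thus $\enorm u^2:=\ip{Tu}u$ defines a norm, and
\begin{equation}\label{eq:coercive}
\norm{\nabla u}^2+\kappa\norm u^2\lesssim\enorm u^2,\qquad\norm{T^{-1}}\le2/\kappa .
\end{equation}
We also need a barrier. Let $\zeta_k$ be the periodization of $\exp(-\gamma\sqrt{1+4^{-k}|x|^2})$. For a fixed small $\gamma>0$, it and all its translates satisfy
\begin{equation}\label{eq:barrier}
(4^{-k}-L)\zeta_k\ge\tfrac12\,4^{-k}\zeta_k .
\end{equation}

\begin{lemma}\label{lem:w}
For $1\le\delta\le r\lesssim2^k$ the following estimates hold.
\begin{enumerate}
\item $w(B_1(x))\lesssim w(x)$ and $w(B_{2r})\lesssim w(B_r)$.
\item $\sum_{B_r}\nu\lesssim r^{-2}w(B_r)$.
\item $w(B_r\cap\{|x_i-t|\le\delta\})\lesssim(\delta/r)\,w(B_r)$ for all $i$ and $t$.
\item $w(B_{2^k})\approx2^{(d+2)k}$ and $1\lesssim w\lesssim2^{(d+2)k}$.
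\end{enumerate}
\end{lemma}
\begin{proof}
The definition gives $(\kappa+2\sum_ea_e(x))\,w(x)\ge\frac12+\lambda w(x\pm e_i)$. This proves $w\gtrsim1$, and a) for bounded $r$. For $r\ge r_*$ let $\mu=\kappa+r^{-2}$ and solve $(\mu-L)\varphi=\mu1_{B_r}$ on $X$. Comparison with a smooth cutoff gives $\varphi\gtrsim1$ on $B_{r/4}$, and Lemma~\ref{lem:KT}b) extends this to $B_{2r}$. By \eqref{eq:test}, $r^{-2}\sum w\varphi\le\mu\,w(B_r)$, and a) follows.

Let $\chi$ be a smooth cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$. Testing \eqref{eq:test} with $\chi$ gives b). For c) we may assume that the slab meets $B_r$. We test with $\chi\psi$, where $\psi=((x_i-t)^2+\delta^2)^{1/2}$, and obtain $\sum w\chi L\psi\lesssim w(B_r)/r$. Moreover $L\psi\ge0$ everywhere and $L\psi\gtrsim1/\delta$ in the slab. This gives c).

The lower bound for $w(B_{2^k})$ follows from b) and $\nu\ge\frac12$. The upper bound follows by testing with a translate of $\zeta_k$.
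\end{proof}

We use the doubling property a) freely. It implies
\begin{equation}\label{eq:fubini}
\sum_xw(x)\norm g_{B_r(x)}^2\approx\norm g^2,\qquad\max_Q|q|\lesssim\norm q_Q
\end{equation}
for $r\lesssim2^k$, for lattice cubes $Q$ of side $\lesssim2^k$, and for multilinear $q$. For the second bound, note that $|q|\ge\frac12\max_Q|q|$ on a subcube of comparable size.

The \emph{cells of level $j$} are the cubes $z+\{0,\dots,2^j-1\}^d$ with $z\in2^j\Z^d$. Let
\[
\varphi_{j,z}(x)=\prod_i(1-2^{-j}|x_i-z_i|)_+,
\]
and let $S_j$ be spanned by those $\varphi_{j,z}$ that vanish off $U$. Then $S_0\supset S_1\supset\cdots$, and $S_0$ consists of all functions on $U$. By \eqref{eq:fubini}, each $v=\sum_zc_z\varphi_{j,z}\in S_j$ with $j\le k$ satisfies
\begin{equation}\label{eq:basis}
\norm v^2\approx\sum_{Q\text{ of level }j}w(Q)\max_Q|v|^2\approx\sum_zc_z^2\,\ip1{\varphi_{j,z}} .
\end{equation}

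\begin{definition}[Preconditioner]
For $\sigma>0$ we set
\[
\cC_\sigma f=\sum_{j=0}^k4^{\sigma j}\sum_{\varphi_{j,z}\in S_j}\frac{\ip f{\varphi_{j,z}}}{\ip1{\varphi_{j,z}}}\,\varphi_{j,z}.
\]
\end{definition}

Each basis function is a fixed combination of $3^d$ basis functions of the next finer level. Hence $\cC_\sigma$ is set up and applied in $O(N)$ operations.

Let $P_j$ be the orthogonal projection onto $S_j$. Put $\Delta_j=P_j-P_{j+1}$ for $j<k$, and $\Delta_k=P_k$. For $\sigma\in\R$ define
\[
\norm u_\sigma^2=\sum_{j=0}^k4^{-\sigma j}\norm{\Delta_ju}^2 .
\]
The norms $\norm\cdot_\sigma$ and $\norm\cdot_{-\sigma}$ are dual to each other. For $\sigma>0$, \eqref{eq:basis} shows that $\ip{\cC_\sigma f}f\approx\sum_j4^{\sigma j}\norm{P_jf}^2$. Therefore, with constants depending also on $\sigma$,
\begin{equation}\label{eq:bpx}
\ip{\cC_\sigma f}f\approx\norm f_{-\sigma}^2,\qquad\ip{\cC_\sigma^{-1}u}u\approx\norm u_\sigma^2 .
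\end{equation}

\subsection{Approximation of discrete solutions}

We measure the distance from affine functions by
\[
\beta(u;x,r)=\min_{\ell\text{ affine}}\norm{u-\ell}_{B_r(x)},\qquad\beta(u;r)^2=\sum_xw(x)\,\beta(u;x,r)^2 .
\]
Suppose that $u$ vanishes off $U$ and that $B_r(x)$ contains an exterior ball of radius $\gtrsim r$ and at least $1$. Then the minimizer $\ell$ is small on that ball, and hence
\begin{equation}\label{eq:smallaffine}
\max_{B_r(x)}|\ell|\lesssim\beta(u;x,r).
\end{equation}

\begin{lemma}\label{lem:clement}
Let $u$ be a function on $U$. For fixed $K\ge1$ and $r_*\le r\lesssim2^k$ we have $\beta(u;Kr)\lesssim\beta(u;r)$. For $j\le k$ we have $\norm{u-P_ju}\lesssim\beta(u;r_*2^j)$.
\end{lemma}
\begin{proof}
Cover $B_{Kr}(x)$ by boundedly many balls of radius $r/8$. In each of them choose a point $y$ where $\beta(u;y,r)^2$ does not exceed its weighted mean. By \eqref{eq:fubini}, the minimizers belonging to neighboring points $y,y'$ differ on $B_{2Kr}(x)$ by $\lesssim\beta(u;y,r)+\beta(u;y',r)$. Chaining gives $\beta(u;x,Kr)\lesssim\norm{\beta(u;\cdot,r)}_{B_{2Kr}(x)}$, and the first claim follows from \eqref{eq:fubini}.

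For the second claim let $r=r_*2^j$. If $\varphi_{j,z}\in S_j$, let $c_z$ be the value at $z$ of the minimizer on $B_r(z)$; otherwise let $c_z=0$. Let $x$ lie in a cell $Q$ of level $j$, and let $\ell$ be the minimizer on $B_{3r}(x)$. By \eqref{eq:fubini} and \eqref{eq:smallaffine}, $|c_z-\ell(z)|\lesssim\beta(u;x,3r)$ at all vertices $z$ of $Q$. The $\varphi_{j,z}$ reproduce affine functions, so $\norm{u-\sum_z c_z\varphi_{j,z}}_Q\lesssim\beta(u;x,3r)$. We square, multiply by $w(x)$ and sum.
\end{proof}

The next lemma takes the place of a weighted Poincar\'e inequality.

\begin{lemma}\label{lem:doeblin}
There is $c_0>0$ such that the following statements hold.
\begin{enumerate}
\item If $v$ is a function on $U$ and $j\le k$, then $\norm{v-P_jv}^2\lesssim4^j\norm v\,\norm{T^*v}$.
\item If $z$ vanishes off a set $V\subset B_r$ and $r_*\le r\le c_02^k$, then $\norm z+r\norm{\nabla z}\lesssim r^2\norm{1_VLz}$.
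\end{enumerate}
\end{lemma}
\begin{proof}
Let $V\subset X$ and $r_*\le r\lesssim2^k$. On functions on $V$ put $T_V=1_V(\kappa-L)$ and $G=(I+r^2T_V)^{-1}$. The matrix $G$ is nonnegative. Since $T_V1\ge0$ and $T_V^*1\ge0$, we have $G1\le1$ and $G^*1\le1$, so $\norm G\le1$. For a function $v$ on $V$ define
\[
g(x)=\sum_yG(x,y)(v(x)-v(y))^2+(1-G1(x))\,v(x)^2 .
\]
Expanding the square and using $I-G=r^2GT_V=r^2T_VG$ gives
\begin{equation}\label{eq:g}
\sum wg\le2\ip{(I-G)v}v\le2r^2\norm v\min\{\norm{T_Vv},\norm{T_V^*v}\}.
\end{equation}

Let $\mu=\kappa+r^{-2}$, and suppose first that $B_{8r}(x_0)\subset V$. For $y$ in the annulus $H=B_{4r}(x_0)\setminus B_{2r}(x_0)$, Lemma~\ref{lem:KT}a) gives $G(x,y)\gtrsim G(x_0,y)$ for all $x\in B_r(x_0)$. Comparison with a cutoff supported in $H$, followed by Lemma~\ref{lem:KT}b), gives $G1_H(x_0)\gtrsim1$. By Jensen's inequality there is a number $t$ with $(v-t)^2\lesssim g$ on $B_r(x_0)$.

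Suppose next that $B_{9r}(x_0)\setminus V$ contains a ball of radius $\theta r$. The function $\varphi=1-G1$ equals $1$ off $V$, takes values in $[0,1]$, and satisfies $(\mu-L)\varphi\ge0$ on $X$. By Lemma~\ref{lem:KT}b), $\varphi\gtrsim1$ on $B_r(x_0)$. Hence $v^2\lesssim g$ there.

For $V=U$, one of these two cases occurs at every $x_0$ by \eqref{eq:ext}. Thus $\beta(v;r)^2\lesssim\sum wg$, and a) follows from \eqref{eq:g} and Lemma~\ref{lem:clement}.

In b) the second case applies to $B_r$. It gives $\norm z\lesssim r^2\norm{T_Vz}\le r^2\norm{1_VLz}+c_0^2\norm z$, and the last term is absorbed when $c_0$ is small. Finally, $\norm{\nabla z}^2\lesssim\ip{T_Vz}z$ by \eqref{eq:sym}.
\end{proof}

\begin{lemma}\label{lem:local}
If $v$ is harmonic in $B_{2r}$ and $r_*\le r\lesssim2^k$, then $\max_{B_r}|v|+r\norm{\nabla v}_{B_r}\lesssim\norm v_{B_{2r}}$.
\end{lemma}
\begin{proof}
Let $3r/2\le t<t'\le2r$ and $x\in B_t$. We use $|v(x)|\le\norm v_{B_\rho(x)}+\osc_{B_\rho(x)}v$ with $\rho$ a small multiple of $t'-t$. Lemma~\ref{lem:KT}c) and doubling give, for some fixed exponent $p_0$,
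\[
\max_{B_t}|v|\le\tfrac12\max_{B_{t'}}|v|+C\Bigl(\frac r{t'-t}\Bigr)^{p_0}\norm v_{B_{2r}} .
\]
The standard iteration \cite[Ch.~V, Lemma~3.1]{Giaquinta} yields $\omega:=\max_{B_{3r/2}}|v|\lesssim\norm v_{B_{2r}}$.

Let $\chi$ be a cutoff equal to $1$ on $B_r$ and supported in $B_{5r/4}$. Since $vLv=0$ in $B_{2r}$, we have
\[
L(\chi^2v^2)=2\chi^2\Gamma(v,v)+v^2L(\chi^2)+2\Gamma(\chi^2,v^2).
\]
Here $|\Gamma(\chi^2,v^2)|\lesssim(\omega/r)\chi\,\Gamma(v,v)^{1/2}+\omega^2/r^2$. Testing \eqref{eq:test} with $\chi^2v^2$ and using Young's inequality gives $\sum w\chi^2\Gamma(v,v)\lesssim r^{-2}\omega^2w(B_{2r})$.
\end{proof}

We now show that the oscillation of a harmonic function is visible in a local average of its gradient. We write $(\nabla v)_Q$ for the weighted mean of $\nabla v$ over $Q$.

\begin{lemma}\label{lem:touch}
For every $\eta\in(0,1)$ there is $c_\eta>0$ with the following property. Let $c_\eta^{-1}\le r\lesssim2^k$, let $v$ be harmonic in $B_{8r}$, and put $\omega=\max_{B_{8r}}|v|$. If $\osc_{B_{4r}}v\ge\eta\omega>0$, then there is $y\in B_{5r}$ such that
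\[
|(\nabla v)_Q|\ge c_\eta\,\omega/r
\]
for every cube $Q\ni y$ whose side $\rho$ satisfies $r_*\le\rho\le c_\eta r$.
\end{lemma}
\begin{proof}
Let $\omega=1$, and let $t_0$ and $t_1$ be the minimum and maximum of $v$ on $B_{4r}$. Choose an interval $I\subset[t_0+\eta/8,\,t_1-\eta/8]$ of length $\eta/8$ whose distance from $0$ is at least $\eta/8$. For real $\xi$ in the convex hull of $B_{4r}$ define
\[
v_\delta(\xi)=\min_{y\in B_{8r}}\Bigl(v(y)+\frac{|y-\xi|^2}{2\delta r^2}\Bigr).
\]
Let $y(\xi)$ be a minimizer, and let $[\xi]$ be a lattice point nearest to $\xi$. For large $r$ we have $|y(\xi)-\xi|^2\le6\delta r^2$. We choose $\delta=\delta(\eta)$ small and then take $r$ large. By Lemma~\ref{lem:KT}c), $y(\xi)\in B_{5r}$ and the three numbers $v_\delta(\xi)$, $v(y(\xi))$, $v([\xi])$ differ by at most $\eta/16$.

Consequently there is a segment along which the continuous function $v_\delta$ increases from $\min I$ to $\max I$ while staying in $I$. With $q(\xi)=(\xi-y(\xi))/(\delta r^2)$ we have
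\[
v_\delta(\xi')\le v_\delta(\xi)+q(\xi)\cdot(\xi'-\xi)+\frac{|\xi'-\xi|^2}{2\delta r^2}.
\]
Summing over a fine subdivision of the segment, we find a point $\xi$ on it with $|q(\xi)|\gtrsim\eta/r$. Put $y=y(\xi)$ and $q=q(\xi)$.

We have $|v(y)|\ge\eta/16$. If $v$ satisfies a boundary condition, Lemma~\ref{lem:KT}c) therefore keeps $y$ away from the complement of $U$. In either case $Lv=0$ in $B_{c'r}(y)$ for some $c'=c'(\eta)>0$. The function
\[
x\mapsto v(x)-v(y)-q\cdot(x-y)+\frac{|x-y|^2}{2\delta r^2}
\]
is nonnegative on $B_{8r}$ and vanishes at $y$. On $B_{c'r}(y)$, its image under $L$ is $O(1/(\delta r^2))$. For $r_*\le\rho\le c'r/6$, Lemma~\ref{lem:KT}a) thus gives
\[
|v(x)-v(y)-q\cdot(x-y)|\lesssim\frac{\rho^2}{\delta r^2}\qquad\text{on }B_{2\rho}(y).
\]
By Lemma~\ref{lem:local}, $\norm{\nabla v-q}_{B_\rho(y)}\lesssim\rho/(\delta r^2)$. Hence $|(\nabla v)_Q-q|\le|q|/2$ if $\rho/r$ is small enough.
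\end{proof}

For $T$, unlike $T^*$, we can now prove an approximation order larger than one.

\begin{lemma}\label{lem:reg}
There is $s_0\in(0,\frac12]$ such that, for every function $u$ on $U$ and $0\le j\le l\le k$,
\[
\norm{u-P_ju}\lesssim2^{-(1+s_0)(l-j)}\bigl(\norm u+4^l\norm{Tu}\bigr).
\]
\end{lemma}
\begin{proof}
Put $f=1_ULu$, so that $\norm f\le3\norm{Tu}$. For $t\in X$ let $\Pi_j^t$ take weighted means over the cells of level $j$ translated by $t$. Let $\cV_j$ be the average over $t$ of $\norm{\nabla u-\Pi_j^t\nabla u}^2$. For $j\le j'$, orthogonality shows that $\cV_{j'}-\cV_j$ is the average of $\norm{(\Pi_j^t-\Pi_{j'}^t)\nabla u}^2$. In particular, $\cV_j$ is nondecreasing in $j$. In Steps 1 and 2 we let $r=2^j$ and $K=128$, and we assume that $j$ and $k-j$ exceed a sufficiently large constant.

\emph{Step 1: an upper bound for $\cV_j$.} Fix $x$ and let $B=B_{Kr}(x)$. Solve $Lz=f$ in $U\cap B$ with $z=0$ elsewhere, and put $g=u-z$. Lemma~\ref{lem:doeblin}b) gives
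\begin{equation}\label{eq:z}
\norm z_B+r\norm{\nabla z}_B\lesssim r^2\norm f_B .
\end{equation}
Let $\omega=\beta(g;x,Kr)$. We distinguish two cases.
\begin{itemize}
\item In the \emph{interior case} $B_{16r}(x)\subset U$, let $r'=r$ and let $\ell$ be the minimizer defining $\omega$.
\item In the remaining \emph{boundary case}, let $r'=8r$ and $\ell=0$. Then $B_{17r}(x)$ contains an exterior ball of radius $\theta r$.
\end{itemize}
In both cases $g-\ell$ is harmonic in $B_{16r'}(x)$. Lemma~\ref{lem:local}, together with \eqref{eq:smallaffine} in the boundary case, gives
\begin{equation}\label{eq:gl}
\max_{B_{8r'}(x)}|g-\ell|+r\norm{\nabla g-\nabla\ell}_{B_{8r'}(x)}\lesssim\omega .
\end{equation}
Every translated cell of level $j$ containing $x$ lies in $B_r(x)$. Summing over $x$ and using \eqref{eq:z}, \eqref{eq:gl} and Lemma~\ref{lem:clement}, we obtain
\begin{equation}\label{eq:upper}
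\cV_j\lesssim r^{-2}\beta(u;r)^2+r^2\norm f^2 .
\end{equation}

\emph{Step 2: a converse estimate.} Fix $\eta\in(0,1)$, $t\in X$ and $p\in\R^d$. In the interior case let $v=g-\ell-(p-\nabla\ell)\cdot(\,\cdot-x)$. In the boundary case let $v=g$. Put $o=\osc_{B_{4r'}(x)}v$. Then $\beta(g;x,r)\le o$, and \eqref{eq:gl} implies $\max_{B_{8r'}(x)}|v|\lesssim\omega+o$.

If $o>\eta\omega$, Lemma~\ref{lem:touch} applies with a fixed multiple of $\eta$. For a large integer $i_2=i_2(\eta)$, it provides a translated cell $Q\subset B$ of level $j-i_2$ with $o\le C_\eta r|(\nabla v)_Q|$. In the interior case $(\nabla v)_Q=(\nabla g)_Q-p$. In the boundary case the exterior ball contains a cell $Q'$ of the same partition on which $\nabla g=0$, so
\[
|(\nabla v)_Q|\le|(\nabla g)_Q-p|+|(\nabla g)_{Q'}-p| .
\]
The weights of $Q$ and $Q'$ are comparable to $w(B)$, with constants depending on $\eta$. Returning to $u$ by \eqref{eq:z}, we obtain in all cases
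\begin{equation}\label{eq:localineq}
\beta(u;x,r)\le\eta\,\beta(u;x,Kr)+C_\eta r\norm{\Pi^t_{j-i_2}\nabla u-p}_B+C_\eta r^2\norm f_B .
\end{equation}

Choose $i_1$ with $2^{i_1}\ge8dK$. For at least half of all $t$, the ball $B$ lies in a single translated cell of level $j+i_1$. For these $t$ we take $p$ to be the value of $\Pi^t_{j+i_1}\nabla u$ on that cell. We square \eqref{eq:localineq}, average over these $t$, multiply by $w(x)$ and sum. By Lemma~\ref{lem:clement}, the first term on the right is absorbed for a fixed small $\eta$. This leaves
\begin{equation}\label{eq:lower}
r^{-2}\beta(u;r)^2\lesssim\cV_{j+i_1}-\cV_{j-i_2}+r^2\norm f^2 .
\end{equation}

\emph{Step 3: hole filling.} By \eqref{eq:upper} and \eqref{eq:lower},
\[
\cV_{j-i_2}\le\cV_j\le C(\cV_{j+i_1}-\cV_{j-i_2})+C4^j\norm f^2 .
\]
Hence, for some $s_0\in(0,\frac12]$,
\[
\cV_{j-i_2}\le4^{-s_0(i_1+i_2)}\cV_{j+i_1}+C4^j\norm f^2 .
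\]
Iteration and monotonicity give $\cV_j\lesssim4^{-s_0(l-j)}(\cV_l+4^l\norm f^2)$ for $j\le l\le k$ and $j$ larger than a constant. Moreover,
\[
\cV_l\le\norm{\nabla u}^2\lesssim\norm u\norm{Tu}\le4^{-l}\norm u^2+4^l\norm{Tu}^2 .
\]
Inserting these bounds into \eqref{eq:lower} and using Lemma~\ref{lem:clement} proves the claim when $j$ and $l-j$ exceed a constant. For bounded $l-j$ the claim is trivial. For bounded $j$ it follows because $\norm{u-P_ju}$ is nondecreasing in $j$.
\end{proof}

Taking $l=k$ and using \eqref{eq:coercive}, we record that
\begin{equation}\label{eq:tail}
\sum_{j<m}2^{-j}\norm{\Delta_jT^{-1}}\lesssim2^k\,2^{-s_0(k-m)}\qquad(0\le m\le k).
\end{equation}

\subsection{Well-posedness of the discrete scheme}

\begin{lemma}\label{lem:bound}
Let $j\le i\le k$, $u\in S_i$ and $v\in S_j$. Then
\[
\enorm v\lesssim2^{-j}\norm v,\qquad
|\ip{Tu}v|\lesssim2^{-(i+j)/2}\enorm u\,\norm v,\qquad
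|\ip{Tv}u|\lesssim2^{-j}\enorm u\,\norm v .
\]
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{eq:sym}, \eqref{eq:basis} and Lemma~\ref{lem:w}b).

For a cell $Q$ of level $i$, let $g_Q$ be the maximum of $|\nabla u|$ over the cells within distance $n_E+1$ of $Q$. Since $\nabla u$ is multilinear on each cell, $\sum_Qw(Q)g_Q^2\lesssim\norm{\nabla u}^2$. Let $\Sigma$ be the set of points within distance $n_E$ of a grid hyperplane of level $i$. On $Q$ we have $|Lu|\lesssim g_Q(2^{-i}+1_\Sigma)$.

For a cell $Q'\subset Q$ of level $j$, Lemma~\ref{lem:w}c) gives $w(Q'\cap\Sigma)\lesssim2^{-j}w(Q')$. It also shows that the cells $Q'\subset Q$ meeting $\Sigma$ have total weight $\lesssim2^{j-i}w(Q)$. By the Cauchy--Schwarz inequality and \eqref{eq:basis},
\[
|\ip{Lu}v|^2\lesssim\norm v^2\sum_Qw(Q)\,g_Q^2\,\bigl(4^{-i}+4^{-j}2^{j-i}\bigr)\lesssim2^{-i-j}\norm v^2\norm{\nabla u}^2 .
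\]
Also $\kappa|\ip uv|\lesssim2^{-k}\enorm u\norm v$. This proves the second estimate. The third follows from the first two, because $|\ip{Tv}u+\ip{Tu}v|\le2\enorm u\,\enorm v$.
\end{proof}

From now on we fix $s=s_0/2$.

\begin{theorem}[Uniform well-posedness]\label{thm:iso}
For every weight of level $k$, and for $U=X$ or $U=\Omega_h$,
\[
\norm{Tu}_{-1+s}\approx\norm u_{1+s}.
\]
If $k=J$ and $U=\Omega_h$, then also $\norm{\cA u}_{-1+s}\approx\norm u_{1+s}$.
\end{theorem}
\begin{proof}
\emph{Boundedness of $T$.} Lemma~\ref{lem:bound} gives $\norm{\Delta_jT\Delta_i}\lesssim2^{-i-j}2^{-(i-j)_+/2}$ for all $i,j\le k$. Hence
\[
2^{(1-s)j}\norm{\Delta_jT\Delta_i}\,2^{(1+s)i}\lesssim2^{s(i-j)-(i-j)_+/2}.
\]
The right-hand side is summable in $i-j$, so Schur's test gives $\norm{Tu}_{-1+s}\lesssim\norm u_{1+s}$.

\emph{Boundedness of $T^{-1}$.} With $G_l=(I+4^lT)^{-1}$, the resolvent identity gives
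\[
T^{-1}=G_0+\sum_{l=1}^k3\cdot4^{l-1}G_lG_{l-1}+4^k(\kappa T^{-1})G_k .
\]
Each term has the form $4^l\Phi\Psi$, where $\Phi$ and $\Psi$ commute with $T$ and
\[
\norm\Phi+4^l\norm{T\Phi}+\norm\Psi+4^l\norm{T\Psi}\lesssim1 .
\]
For the first term we take $\Psi=I$ and use $\norm T\lesssim1$, which is Lemma~\ref{lem:bound} with $i=j=0$. Lemma~\ref{lem:reg} gives $\norm{\Delta_i\Phi}\lesssim2^{-(1+s_0)(l-i)_+}$. Lemma~\ref{lem:doeblin}a) gives $\norm{\Delta_j\Psi^*}\lesssim2^{-(l-j)_+}$. Therefore
\[
\norm{\Delta_iT^{-1}\Delta_j}\lesssim\sum_{l=0}^k4^l\,2^{-(1+s_0)(l-i)_+}2^{-(l-j)_+}\lesssim2^{i+j}\,2^{-s_0(j-i)_+}.
\]
After multiplication by $2^{-(1+s)i}2^{-(1-s)j}$ this is $\lesssim2^{-s|i-j|}$. Schur's test gives $\norm{T^{-1}f}_{1+s}\lesssim\norm f_{-1+s}$.

\emph{The operator $\cA$.} Now $\kappa=h^2$. Write $\cA=T-\cB$. By \eqref{eq:coercive} and Lemma~\ref{lem:bound},
\begin{equation}\label{eq:B}
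\norm{\cB u}\lesssim h\enorm u\lesssim h\sum_j2^{-j}\norm{\Delta_ju}\lesssim h^{1-s}\norm u_{1+s}.
\end{equation}
Since $\norm g_{-1+s}\le h^{s-1}\norm g$ for all $g$, the operator $\cA$ is bounded in the stated norms.

For the inverse we use the following identity. If $Y=Y_1+Y_2$, $\norm{Y_2}\le\frac12$ and $I-Y$ is invertible, then
\begin{equation}\label{eq:split}
(I-Y)^{-1}=\bigl(I+(I-Y)^{-1}Y_1\bigr)(I-Y_2)^{-1}.
\end{equation}
Take $Y=\cB T^{-1}$, so that $(I-Y)^{-1}=T\cA^{-1}$, and take $Y_1=\cB P_mT^{-1}$. By \eqref{eq:B} and \eqref{eq:tail}, $\norm{Y_2}\le\frac12$ for some $m$ with $J-m\lesssim1$. Every cell of level $m$ has weight comparable to $w(X)$. Hence \eqref{eq:basis} gives $\norm{Y_1f}_\infty\lesssim w(X)^{-1/2}\norm f$.

If $\cA u=g$, then $\norm u\lesssim h^{-2}w(X)^{1/2}\norm g_\infty$ by \eqref{eq:maxprin}. Also $\norm{Tu}\le\norm g+Ch\norm u^{1/2}\norm{Tu}^{1/2}$ by \eqref{eq:B}. It follows that $\norm{T\cA^{-1}g}\lesssim w(X)^{1/2}\norm g_\infty$. Thus $\norm{(I-Y)^{-1}Y_1}\lesssim1$, and \eqref{eq:split} gives $\norm{(I-Y)^{-1}}\lesssim1$.

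Finally, $\cA^{-1}f=T^{-1}f+T^{-1}(I-Y)^{-1}\cB T^{-1}f$. Using the bound for $T^{-1}$ and \eqref{eq:B}, we conclude that
\[
\norm{\cA^{-1}f}_{1+s}\lesssim\norm f_{-1+s}+h^{s-1}\norm{\cB T^{-1}f}\lesssim\norm f_{-1+s}.\qedhere
\]
\end{proof}

\subsection{A priori and a posteriori error estimates}

Let $\cT$ be either of the operators $T$ and $\cA$ in Theorem~\ref{thm:iso}. To solve $\cT u=g$ we start from $u^0=0$ and iterate
\begin{equation}\label{eq:iter}
u^{n+1}=u^n+\tau\,\cC_{1+s}\cT^*\cC_{1-s}(g-\cT u^n).
\end{equation}
Here $\cT^*=w^{-1}\cT^\top w$, so each step costs $O(N)$ operations.

\begin{theorem}[Error estimates]\label{thm:iter}
The operator $\cC_{1+s}\cT^*\cC_{1-s}\cT$ is self-adjoint in the inner product $\ip{\cC_{1+s}^{-1}\cdot}\cdot$, and its spectrum lies in an interval $[1/C,C]$. Consequently there are constants $\tau>0$ and $\varrho<1$ such that
\[
\norm{u-u^n}_{1+s}\lesssim\varrho^n\norm u_{1+s}.
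\]
Every function $\tilde u$ on $U$ satisfies the a posteriori estimate
\[
\norm{u-\tilde u}_{1+s}^2\approx\ip{\cC_{1-s}(g-\cT\tilde u)}{g-\cT\tilde u}.
\]
All constants depend only on $d,E,\lambda,\Lambda,\theta$.
\end{theorem}
\begin{proof}
By \eqref{eq:bpx} and Theorem~\ref{thm:iso},
\[
\ip{\cC_{1-s}\cT v}{\cT v}\approx\norm{\cT v}_{-1+s}^2\approx\norm v_{1+s}^2\approx\ip{\cC_{1+s}^{-1}v}v .
\]
This bounds the Rayleigh quotient from both sides, and the first two assertions follow. The last one is the case $v=u-\tilde u$.
\end{proof}

The conjugate gradient method may be used in place of \eqref{eq:iter}, in which case $\tau$ is not needed.

\subsection{Computation of the weight}

It remains to find a weight of level $J$. A weight of level $k$ provides a fast solver for $4^{-k}-L$. We use that solver, together with a coarse-grid correction, to pass directly to a level $k'\approx(1+\gamma)k$ at cost $O(Nk)$. The total cost is then a geometric sum.

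In this subsection $U=X$. Let $w$ be a weight of level $k$ and let $k<k'\le J$. We put
\[
T'=4^{-k'}-L,\qquad\vartheta=1-4^{k-k'},\qquad R=\kappa T^{-1},\qquad\text{so that}\quad T'=T(I-\vartheta R).
\]
For $m\le k$ let $T_m=P_mT|_{S_m}$ be the Galerkin operator, and let $R_m=\kappa T_m^{-1}P_m$. By coercivity, $\norm{R_m}\le2$.

\begin{lemma}\label{lem:twogrid}
We have $\norm{R-R_m}\lesssim2^{-s_0(k-m)}$ and $\norm{(I-\vartheta R)^{-1}}\lesssim2^{(d+2)(k'-k)}$.
\end{lemma}
\begin{proof}
Let $u=T^{-1}f$ and $v=T_m^{-1}P_mf-P_mu\in S_m$. Galerkin orthogonality and the third estimate of Lemma~\ref{lem:bound} give
\[
\enorm v^2=\sum_{j<m}\ip{T\Delta_ju}v\lesssim\enorm v\sum_{j<m}2^{-j}\norm{\Delta_ju}.
\]
By \eqref{eq:coercive} and \eqref{eq:tail}, $\norm v\lesssim4^k2^{-s_0(k-m)}\norm f$. The same bound holds for $\norm{u-P_mu}$ by Lemma~\ref{lem:reg}. This proves the first estimate.

Now choose $m$ with $k-m\lesssim1$ and $\norm{R-R_m}\le\frac12$. We apply \eqref{eq:split} with $Y=\vartheta R$ and $Y_1=\vartheta R_m$. It then suffices to bound $(I-\vartheta R)^{-1}=I+\vartheta\kappa\,T'^{-1}$ on $S_m$.

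Let $g=\sum_zc_z\varphi_{m,z}$. By \eqref{eq:basis} and Lemma~\ref{lem:w}d), $\norm g^2\approx2^{(d+2)k}\sum_zc_z^2$. The comparison principle and \eqref{eq:barrier} give
\[
|T'^{-1}g(x)|\lesssim4^{k'}\sum_z|c_z|\,\zeta_{k'}(x-z).
\]
We have $\sum_z\zeta_{k'}(x-z)\lesssim2^{d(k'-k)}$. By Lemma~\ref{lem:w}d) we also have $\sum_xw(x)\zeta_{k'}(x-z)\lesssim2^{d(k'-k)}2^{(d+2)k}$. The Cauchy--Schwarz inequality yields $\norm{T'^{-1}g}\lesssim4^{k'}2^{d(k'-k)}\norm g$, which proves the second estimate.
\end{proof}

We say that a matrix has \emph{range} $\rho$ if its entry $(x,y)$ vanishes whenever the distance between $x$ and $y$ exceeds $\rho$.

\begin{theorem}[Cost of the weight]\label{thm:weight}
A weight of level $J$ can be computed deterministically with $O(N\log N)$ arithmetic operations and $O(N)$ storage.
\end{theorem}
\begin{proof}
Let $\gamma=s_0/(16(d+2))$. We claim that there is a constant $k_0\ge2/\gamma$ with the following property. If $k\ge k_0$ and $k<k'\le\min\{J,(1+\gamma)k\}$, then a weight of level $k'$ can be computed from one of level $k$ in $O(Nk)$ operations.

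\emph{Step 1: an exact two-grid operator.} Let $m=k-\lceil k/8\rceil$. By Lemma~\ref{lem:twogrid},
\[
\norm{R-R_m}\lesssim2^{-s_0k/8},\qquad\norm{(I-\vartheta R)^{-1}}\lesssim2^{s_0k/16}.
\]
For $k_0$ large, $I-\vartheta R_m$ is therefore invertible, and its inverse has norm $\lesssim2^{s_0k/16}$. With $T_m'=P_mT'|_{S_m}=T_m-\vartheta\kappa$ we define
\[
Z_0=(I-\vartheta R_m)^{-1}T^{-1}=\bigl(I+\vartheta\kappa\,T_m'^{-1}P_m\bigr)T^{-1}.
\]
Then $I-Z_0T'=\vartheta(I-\vartheta R_m)^{-1}(R-R_m)$ has norm $\lesssim2^{-s_0k/16}$.

\emph{Step 2: inexact solves.} All operators in Step 1 have norm $2^{O(k)}$, and the norms $\norm\cdot$ and $\norm\cdot_{1+s}$ agree up to a factor $2^{O(k)}$. We replace $T^{-1}$ by $O(k)$ steps of \eqref{eq:iter}. By Theorem~\ref{thm:iter}, the operator error is then at most $2^{-C'k}$ for any prescribed constant $C'$. The cost is $O(Nk)$ and the range is $O(k2^k)$.

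For the coarse problem, Lemma~\ref{lem:bound} gives $\norm{T_m'}\lesssim4^{-m}$, and Step 1 gives $\norm{T_m'^{-1}}\lesssim4^k2^{s_0k/16}$. Hence $T_m'$ has condition number $\lesssim2^{k/3}$. By \eqref{eq:basis}, the same is true of the stiffness matrix $(\ip{T'\varphi_{m,z'}}{\varphi_{m,z}})_{z,z'}$ after scaling on both sides by the diagonal matrix with entries $\ip1{\varphi_{m,z}}^{-1/2}$.

This matrix has $O(N2^{-dm})$ nonzero entries and is assembled in $O(N)$ operations. Richardson's iteration for its normal equations, with a fixed step size, reaches the operator error $2^{-C'k}$ in $O(k2^{2k/3})$ steps. Since $m\ge7k/8-1$, these steps cost $O(Nk)$ in total, and their range is $O(k2^{2k/3}2^m)$.

For $C'$ large we obtain a linear operator $Z_1$ of cost $O(Nk)$ and range $O(4^k)$ such that $\norm{I-Z_1T'}\lesssim2^{-s_0k/16}$.

\emph{Step 3: pointwise accuracy.} For an integer $q$ let $Z=\sum_{i<q}(I-Z_1T')^iZ_1$. Then
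\[
F:=I-ZT'=(I-Z_1T')^q
\]
has range $O(q4^k)$. By Lemma~\ref{lem:w}d), its entries satisfy
\[
|F(x,y)|\le\norm F\,\bigl(w(y)/w(x)\bigr)^{1/2}\lesssim2^{(d+2)k/2}\norm F .
\]
Consequently
\[
\max_y\sum_x|F(x,y)|\le C(q)\,2^{2dk+(d+2)k/2-qs_0k/16}.
\]
We first fix $q$ so that the exponent is at most $-k$, and then $k_0$ so that the right-hand side is at most $\frac12$. The function $w'=Z^\top1$ satisfies $T'^\top w'=1-F^\top1\in[\frac12,\frac32]$. It is therefore a weight of level $k'$. All building blocks of $Z$ can be transposed at the same cost, so $w'$ is obtained in $O(Nk)$ operations. This proves the claim.

\emph{Step 4: the recursion.} To start, let $k=\min\{k_0,J\}$. For a small constant $\tau_0$, the matrix $I-\tau_0T$ is nonnegative with row sums $1-\tau_0\kappa$. With $Z=\tau_0\sum_{i<q}(I-\tau_0T)^i$, the column sums of $I-ZT=(I-\tau_0T)^q$ are at most $(2qn_E+1)^d(1-\tau_0\kappa)^q$. This is at most $\frac12$ for a constant $q$. Hence $Z^\top1$ is a weight of level $k$, and it costs $O(N)$ operations.

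We then replace $k$ repeatedly by $\min\{J,\lfloor(1+\gamma)k\rfloor\}$. Until $J$ is reached, the levels grow at least by the factor $1+\gamma/2$. Their sum is thus $O(J)$, and the total cost is $O(NJ)$. Each stage stores a bounded number of grid functions and sparse matrices.
\end{proof}

We can now state the main result.

\begin{theorem}[Total complexity]\label{thm:main}
Assume \eqref{eq:coeff} and \eqref{eq:ext}. There is a deterministic algorithm which, for every $f$ and every $\varepsilon\in(0,1)$, computes an approximation $\tilde u$ to the solution of $\cA u=h^2f$ with
\[
\norm{u-\tilde u}_\infty\le\varepsilon\norm u_\infty .
\]
It uses at most $C\,N\log(N/\varepsilon)$ arithmetic operations and stores at most $C\,N$ numbers. The constant $C$ and the parameters of the algorithm depend only on $d,E,\lambda,\Lambda,\theta$.
\end{theorem}
\begin{proof}
We compute a weight of level $J$ by Theorem~\ref{thm:weight} and run \eqref{eq:iter} with $\cT=\cA$. By Lemma~\ref{lem:w}d), every $v$ satisfies
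\[
\norm v_\infty\lesssim h^{-1-s}\norm v_{1+s},\qquad\norm v_{1+s}\lesssim h^{-(d+2)/2}\norm v_\infty .
\]
Theorem~\ref{thm:iter} gives $\norm{u-u^n}_\infty\lesssim h^{-3-d/2}\varrho^n\norm u_\infty$. Hence $O(\log(N/\varepsilon))$ steps suffice, and each costs $O(N)$ operations.
\end{proof}

\section{Conclusion and outlook}

For monotone schemes, uniform ellipticity alone suffices for multilevel efficiency. After a setup of cost $O(N\log N)$, the algebraic error decreases by a fixed factor for every $O(N)$ operations, and it is controlled from both sides by a computable estimator. In particular, each step of policy iteration for a uniformly elliptic Bellman scheme costs $O(N\log(N/\varepsilon))$, regardless of the current policy. We make no claim about the number of policy iterations.

The analysis assumes exact arithmetic and includes no numerical experiments. Its constants, and in particular the exponent $s$, come from the Harnack inequality and are pessimistic. The theorems concern monotone schemes on Cartesian grids and do not cover the Hessian recovery matrices of \cite{BHW}. Extensions to unstructured meshes and to higher-order discretizations remain open, as does the question whether fixed accuracy can be reached in $O(N)$ operations including the setup.

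\begin{thebibliography}{99}
\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization II: equations in non-divergence form. \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{Bauman} P.~Bauman. Positive solutions of elliptic equations in nondivergence form and their adjoints. \emph{Ark. Mat.} 22 (1984).
\bibitem{BHW} J.~Blechschmidt, R.~Herzog and M.~Winkler. Error estimation for second-order PDEs in non-variational form. arXiv:1909.12676.
\bibitem{BKP} J.~H.~Bramble, D.~Y.~Kwak and J.~E.~Pasciak. Uniform convergence of multigrid V-cycle iterations for indefinite and nonsymmetric problems. \emph{SIAM J. Numer. Anal.} 31 (1994).
\bibitem{BPX} J.~H.~Bramble, J.~E.~Pasciak and J.~Xu. Parallel multilevel preconditioners. \emph{Math. Comp.} 55 (1990).
\bibitem{CSS} Y.~Capdeboscq, T.~Sprekeler and E.~S\"uli. Finite element approximation of elliptic homogenization problems in nondivergence-form. arXiv:1905.11756.
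\bibitem{C18} M.~B.~Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B.~Rao and A.~Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. \emph{FOCS} 2018.
\bibitem{C16} M.~B.~Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~Sidford and A.~Vladu. Faster algorithms for computing the stationary distribution, simulating random walks, and more. \emph{FOCS} 2016.
\bibitem{DK} W.~Dahmen and A.~Kunoth. Multilevel preconditioning. \emph{Numer. Math.} 63 (1992).
\bibitem{EHH} L.~Escauriaza, P.~Hidalgo-Palencia and S.~Hofmann. On the Kato problem for elliptic operators in non-divergence form. arXiv:2304.14694.
\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.} 51 (1984).
\bibitem{Giaquinta} M.~Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
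\bibitem{Hackbusch} W.~Hackbusch. \emph{Multi-Grid Methods and Applications}. Springer, 1985.
\bibitem{HMS} M.~Hauck, R.~Maier and T.~Sprekeler. A post-processed higher-order multiscale method for nondivergence-form elliptic equations. arXiv:2604.15144.
\bibitem{Hoppe} R.~H.~W.~Hoppe. Multi-grid methods for Hamilton--Jacobi--Bellman equations. \emph{Numer. Math.} 49 (1986).
\bibitem{JSSTZ} A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian and Y.~Zhao. Eulerian graph sparsification by effective resistance decomposition. arXiv:2408.10172.
\bibitem{KT90} H.-J.~Kuo and N.~S.~Trudinger. Linear elliptic difference inequalities with random coefficients. \emph{Math. Comp.} 55 (1990).
\bibitem{KT92} H.-J.~Kuo and N.~S.~Trudinger. Discrete methods for fully nonlinear elliptic equations. \emph{SIAM J. Numer. Anal.} 29 (1992).
\bibitem{KMP} R.~Kyng, S.~Meierhans and M.~Probst Gutenberg. Derandomizing directed random walks in almost-linear time. \emph{FOCS} 2022.
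\bibitem{Lawler} G.~F.~Lawler. Estimates for differences and Harnack inequality for difference operators coming from random walks with symmetric, spatially inhomogeneous, increments. \emph{Proc. London Math. Soc.} 63 (1991).
\bibitem{LST} N.~Q.~Le, Q.~Sun and H.~V.~Tran. Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three. arXiv:2608.13380.
\bibitem{LLM} C.~Le Bris, F.~Legoll and F.~Madiot. Stable approximation of the advection-diffusion equation using the invariant measure. arXiv:1609.04777.
\bibitem{MW} T.~S.~Motzkin and W.~Wasow. On the approximation of linear elliptic differential equations by difference equations with positive coefficients. \emph{J. Math. Physics} 31 (1953).
\bibitem{Savin} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations} 32 (2007).
\bibitem{Smears} I.~Smears. Nonoverlapping domain decomposition preconditioners for discontinuous Galerkin approximations of Hamilton--Jacobi--Bellman equations. \emph{J. Sci. Comput.} 74 (2018).
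\bibitem{SS} I.~Smears and E.~S\"uli. Discontinuous Galerkin finite element approximation of nondivergence form elliptic equations with Cord\`es coefficients. \emph{SIAM J. Numer. Anal.} 51 (2013).
\bibitem{Widman} K.-O.~Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971).
\end{thebibliography}

\end{document}
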